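\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\pr}{\operatorname{pr}}

\subjclass[2020]{55R20, 55N45, 55P20, 55U10}
\keywords{Fibration, $K(\pi,n)$-space, twisted tensor product, cochain algebra, minimal free model}

\begin{document}

\title[The smallest multiplicative model of a fibration]
{The smallest multiplicative model of a fibration with the fiber $K(\pi,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
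For an arbitrary fibration, a strictly associative model is given as a twisted tensor product of the cochains of the base with any cofibrant algebra model of the fiber. When the fiber is a simply connected loop space of finite type, for instance $K(\pi,n)$ with $n\ge2$ and $\pi$ finitely generated, the minimal free model is shown to be the smallest possible fiber factor. Over a field all possible factors are determined.
\end{abstract}
\maketitle

\section{Introduction}

Brown's twisted tensor product \cite{Br} computes the cohomology groups of the total space of a fibration $F\to E\to B$ from a complex $C^*(B)\otimes_\tau M$. The fiber factor $M$ is the cochain complex of $F$, and over a field it can be cut down to $H^*(F)$ \cite{Hi}, \cite{GH}. However, the products which perturbation theory gives on these complexes are associative only up to homotopy \cite{LS}. Berikashvili \cite[Theorems 5.1 and 6.1]{Be} found a strictly associative product for $F=K(\pi,n)$, taking for $M$ the cochains of a cubical complex $L(\pi,n)$. Kadeishvili and Saneblidze \cite{KS} extended this to any fiber over a simply connected base, and Franz \cite{Fr} to any twisted Cartesian product. In all three models $M$ is the whole cochain algebra of a complex representing the fiber; for $L(\Z,n)$ it is not even of finite type. The twisted extensions of Dupont and Hess \cite{DH} (see also \cite[0.3]{He}) give small associative models for simply connected spaces of finite type over a field. There $C^*(B)$ is replaced by an algebra model of the base, and the comparison with $C^*(E)$ need be multiplicative only on cohomology.

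Here we determine how small $M$ can be. Any cofibrant algebra model of $F$ can serve as $M$, whatever the base, the fiber and the ring of coefficients. The resulting twisted tensor product is strictly associative, natural in the base, and quasi-isomorphic to $C^*(E)$ as an algebra (Theorem \ref{model}). In particular, for a simply connected fiber of finite type one can take its minimal free model $T$, which is of finite type. If $F$ is also a loop space, this cannot be improved. Every factor which serves all fibrations with the fiber $F$ contains $T$, and over a field the possible factors are exactly the algebras which retract onto $T$ by a quasi-isomorphism (Theorem \ref{least}). Thus the least integral factor for $K(\Z,2)$ is $\Z[x]$, while that for $K(\Z/m,2)$ has the Fibonacci numbers as its ranks. Over a field, the factor $H^*(F)$ is possible only if it is the ground field or a polynomial ring in one variable (Corollary \ref{hirsch}). Section 7 treats $K(\pi,n)$, including $n=1$, and the action of $H^n(B,\pi)$.

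Unlike \cite{Be}, we obtain the twisting cochain by induction and not by a closed formula, and we compare the model with $C^*(E)$ through an intermediate algebra. The lower bound concerns pointed twisted products in the sense of Definition \ref{tp}, a class which includes the models of \cite{Be}, \cite{KS} and \cite{Fr}. For $K(\pi,1)$ it is proved only over a field, and for fibers other than loop spaces we do not determine the least factor.

\section{Preliminaries}

Let $R$ be a commutative ring. An \emph{algebra} is a $\Z$-graded associative differential $R$-algebra with unit, the differential having degree $+1$. Algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{Hin}. The cofibrant algebras are the retracts of tensor algebras on a well-ordered set of generators in which the differential of each generator is a polynomial in the preceding ones.

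For simplicial sets we follow \cite{Ma}. We write $\sigma|\alpha$ for the face of $\sigma$ with the set of vertices $\alpha$, and $\sigma[i,j]$ for the face with the vertices $i,i+1,\dots,j$. The chains $C_*(X)$ and cochains $C^*(X)$ are unnormalized and have coefficients in $R$. A Serre fibration is replaced by the Kan fibration of its singular complexes.

Let $C[p]$ be the algebra of \emph{normalized} cochains of $\Delta^p$, with the basis $e_\alpha$ dual to the faces $\alpha$. For $p\ge1$ put $\omega=-de_0=e_{01}+\dots+e_{0p}$. Then
\begin{equation}\label{split}
C[p]=Re_0\oplus\omega C[p-1]\oplus C[p-1],
\end{equation}
where $C[p-1]$ is spanned by the $e_\alpha$ with $0\notin\alpha$, and $\omega e_\alpha=e_{0\alpha}$.

The algebra $A^I=C[1]\otimes A$ is a path object for $A$. For a map of algebras $\phi:M\to A$ let $P(\phi)=M\times_AA^I$ be its mapping path algebra. It consists of the triples $(m,x,a)\in M\times A\times A$ with $|m|=|x|+1=|a|$, and
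\begin{equation}\label{path}
\begin{aligned}
d(m,x,a)&=(dm,\ a-\phi(m)-dx,\ da),\\
(m,x,a)(m',x',a')&=(mm',\ xa'+(-1)^{|m|}\phi(m)x',\ aa').
\end{aligned}
\end{equation}
The projection $P(\phi)\to M$ is a quasi-isomorphism. The projection $P(\phi)\to A$ is one if $\phi$ is.

We use local systems of complexes, as in \cite{Ha1}, in the following form. A \emph{theory} over a simplicial set $B$ is a contravariant functor $h$ from simplicial sets over $B$ to complexes with three properties. It turns colimits into limits. For each simplex $\Delta^p\to B$, the map $h(\Delta^p)\to h(\partial\Delta^p)$ is onto and the restrictions of $h(\Delta^p)$ to the vertices are quasi-isomorphisms. Finally, the cohomology of the complexes $h(\Delta^0)$ is uniformly bounded below. The main example is $X\mapsto C^*(X\times_BE)$ for a Kan fibration $E\to B$. The skeleta of $X$ give the usual convergent spectral sequence
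\[
E_2^{p,q}=H^p(X;\mathcal H^q)\Longrightarrow H^{p+q}(h(X)),
\]
where $\mathcal H^q$ is the local system formed by the groups $H^q(h(\Delta^0))$.

\begin{lemma}\label{theory}
{\rm(i)} A theory takes weak equivalences to quasi-isomorphisms.

{\rm(ii)} A map of theories which is a quasi-isomorphism on vertices is one for all $X$.

{\rm(iii)} If $B$ is simply connected, a map of theories which is a quasi-isomorphism for $X=B$ is one for all $X$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the spectral sequence. In (iii) the cone of the map is a theory $h$ with $h(B)$ acyclic. If $q$ were the least degree with $\mathcal H^q\ne0$, then $H^q(h(B))=H^0(B;\mathcal H^q)$ would be nonzero. So $\mathcal H=0$, and (ii) applies.
\end{proof}

\section{Auxiliary Algebras}

\begin{definition}\label{tp}
Let $M$ be an algebra whose cohomology is bounded below. A \emph{twisted product} $\cA$ of $B$ and $M$ assigns to each $p$-simplex $\sigma$ of $B$ an algebra $\cA_\sigma$ with the underlying graded module $C[p]\otimes M$, so that

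(a) $\cA_v=M$ for every vertex $v$, and the restrictions $\partial_i^*:\cA_\sigma\to\cA_{\partial_i\sigma}$ to the faces of $\Delta^p$ are quasi-isomorphisms of algebras;

(b) $c\mapsto c\otimes1$ is a map of algebras $C[p]\to\cA_\sigma$, and $(c\otimes1)(c'\otimes m)=cc'\otimes m$.

It is \emph{normalized} if the maps $s_i^*:\cA_\sigma\to\cA_{s_i\sigma}$ are also maps of algebras, and $\cA_\sigma$ is the ordinary tensor product whenever $\sigma$ is a degeneracy of a vertex.

Let $*$ be a base vertex and $*_p$ its $p$-dimensional degeneracy. The twisted product is \emph{pointed} if there is a map of algebras $\eps:M\to R$ such that $1\otimes\eps:\cA_{*_p}\to C[p]$ is a map of algebras for all $p$.
\end{definition}

Thus a twisted product is pointed as soon as $M$ is augmented and there is no twisting over the base point. This holds in the normalized case.

For a simplicial set $X$ over $B$ let $\cA(X)$ be the algebra of families $f_\sigma\in\cA_\sigma$, indexed by the simplices of $X$ and compatible with faces. Writing $f_\sigma=\sum e_\alpha\otimes f(\sigma|\alpha)$, we identify $\cA(X)$ with the graded module $C^*(X;M)$ of cochains with values in $M$. It contains $C^*(X)$ as a subalgebra, and it equals $C^*(X)\otimes M$ if $M$ is nonnegatively graded and free of finite type.

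The differential $D$ of $\cA(X)$ is that of a twisted tensor product. Indeed, for a $p$-simplex $\sigma$ with $p\ge1$ let $-\tau(\sigma)m$ be the coefficient of $e_{01\dots p}$ in $D(e_0\otimes m)$. If $j$ is the last vertex of $\alpha$, then $e_\alpha\otimes m=e_\alpha\cdot(e_j\otimes m)$ by (b). The Leibniz rule and (a) now give
\begin{equation}\label{diff}
(Df)(\sigma)=(-1)^pd\,f(\sigma)+\sum_{i=0}^{p-1}(-1)^i\Big(f(\partial_i\sigma)-\tau(\sigma[i,p])\,f(\sigma[0,i])\Big).
\end{equation}
The filtration by $p$ gives a spectral sequence with the second term $H^*(X;H(M))$, the local coefficients being defined by the values of $\tau$ on edges. Hence $X\mapsto\cA(X)$ is a theory, and for contractible $X$ the evaluation $\cA(X)\to M$ at a vertex is a quasi-isomorphism. If $\cA$ is normalized, then the normalized cochains form a subalgebra $\cA^N(X)$, and its inclusion in $\cA(X)$ is a quasi-isomorphism.

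We construct twisted products by iterating the mapping path algebra; the resulting multiplication is of the type introduced in \cite{Be} and \cite{KS}. A \emph{twisting family} is defined by induction on dimension. Put $\cA_v=M$ for a vertex $v$. For a $p$-simplex $\sigma$ with $p\ge1$, the family contains a map of algebras $\phi_\sigma:M\to\cA_{\partial_0\sigma}$ such that
\begin{equation}\label{face}
\partial_{i-1}^*\phi_\sigma=\phi_{\partial_i\sigma},\qquad 1\le i\le p,\quad p\ge2.
\end{equation}
We put $\cA_\sigma=P(\phi_\sigma)$ and identify it with $C[p]\otimes M$ by \eqref{split}, sending $(m,x,a)$ to $e_0\otimes m+\omega x+a$. By \eqref{face} and \eqref{path},
\begin{equation}\label{comp}
\phi_\sigma(m)=\sum_{\emptyset\ne\alpha\subset\{1,\dots,p\}}e_\alpha\otimes\tau(\sigma|0\alpha)m,
\end{equation}
with $\tau$ as in \eqref{diff}. The family is \emph{normalized} if $\tau$ is the identity on degenerate edges and zero on degenerate simplices of higher dimension.

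\begin{lemma}\label{family}
{\rm(i)} For a twisting family the maps $\partial_i^*$ are maps of algebras and {\rm(b)} holds. If $\phi_\sigma$ is a quasi-isomorphism for every edge $\sigma$, then $\cA$ is a twisted product.

{\rm(ii)} A normalized family given in dimensions less than $p$ has a unique normalized extension to the degenerate $p$-simplices. For a normalized family the maps $s_i^*$ are maps of algebras, and $\cA_\sigma$ is the ordinary tensor product over the degeneracies of a vertex.
\end{lemma}

\begin{proof}
(i) We argue by induction on $p$. The map $\partial_0^*$ is the projection $(m,x,a)\mapsto a$. For $i\ge1$ the map $\partial_i^*$ sends $(m,x,a)$ to $(m,\partial_{i-1}^*x,\partial_{i-1}^*a)$, or to $m$ if $p=1$. These are maps of algebras by \eqref{face}. For $M=R$ the construction returns $C[p]$, and (b) follows from \eqref{path}, since $\phi_\sigma$ preserves units. Restriction to the vertex $0$ is always a quasi-isomorphism, and hence so is restriction to the edge $0j$. Under the assumption on edges, so is restriction to the vertex $j$. This gives (a).

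(ii) Let $\sigma=s_i\rho$. The prescribed value of $\tau(\sigma)$ and \eqref{comp} define a linear map $\phi_\sigma$ which satisfies \eqref{face}. If $\rho$ is a vertex, then $\phi_\sigma=1$ and $s_0^*m=(m,0,m)$. Otherwise
\begin{align*}
\phi_\sigma&=s_{i-1}^*\phi_\rho,& s_i^*(m,x,a)&=(m,\,s_{i-1}^*x,\,s_{i-1}^*a)&&(i\ge1),\\
\phi_\sigma(m)&=(m,0,\phi_\rho m),& s_0^*(m,x,a)&=(m,\,(0,0,x),\,(m,x,a))&&(i=0).
\end{align*}
For $i\ge1$ both maps are maps of algebras by induction. For $i=0$ this is clear for $\phi_\sigma$. For $s_0^*$ it follows from the identities
\begin{gather*}
(m,x,a)-\phi_\sigma(m)-d(0,0,x)=(0,0,\,a-\phi_\rho(m)-dx),\\
(0,0,x)(m',x',a')=(0,0,xa'),\qquad \phi_\sigma(m)(0,0,x')=(0,0,\phi_\rho(m)x').
\end{gather*}
Over a degeneracy of a vertex $\phi_\sigma(m)=1\otimes m$, and \eqref{path} is the ordinary tensor product.
\end{proof}

Conversely, such maps can be recovered from any twisted product.

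\begin{lemma}\label{recover}
Every twisted product determines maps of algebras $\phi_\sigma:M\to\cA_{\partial_0\sigma}$ which satisfy \eqref{face} and are quasi-isomorphisms for edges.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of the restriction $\cA_\sigma\to M\times\cA_{\partial_0\sigma}$ to the vertex $0$ and to the opposite face. By (b), $J=\omega\cA_\sigma$, the element $\omega a$ depends only on $\partial_0^*a$, and $J$ is a free right $\cA_{\partial_0\sigma}$-module on the cocycle $\omega$. In particular, $JJ=0$.

The kernel of the restriction to the vertex $0$ is $J+(1-e_0)\cA_\sigma$. It annihilates $J$ from the left, because $(1-e_0)\cA_\sigma J\subset(1-e_0)J=0$. Thus $J$ is a differential $(M,\cA_{\partial_0\sigma})$-bimodule, and the equality
\[
m\cdot\omega=(-1)^{|m|}\omega\cdot\phi_\sigma(m)
\]
defines a map of algebras $\phi_\sigma$. Restricting it to faces gives \eqref{face}.

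Let $\sigma$ be an edge, and let $a\in\cA_\sigma$ be a cocycle with the restrictions $m_0$, $m_1$. The element $e_0a-ae_0$ lies in $J$, and its differential is $\omega(\phi_\sigma(m_0)-m_1)$. So $\phi_\sigma(m_0)$ is cohomologous to $m_1$, and $\phi_\sigma$ is a quasi-isomorphism by (a).
\end{proof}

\section{Algebraic Model}

\begin{definition}
A twisted product $\cA$ of $B$ and $M$ is a \emph{model} of a Kan fibration $E\to B$, with the \emph{fiber factor} $M$, if the functors $X\mapsto\cA(X)$ and $X\mapsto C^*(X\times_BE)$ on simplicial sets over $B$ are connected by a chain of natural quasi-isomorphisms of algebras.
\end{definition}

\begin{theorem}\label{model}
Let $E\to B$ be a Kan fibration and $M$ a cofibrant algebra which is quasi-isomorphic to the cochain algebra of each fiber. Then the fibration has a normalized model $\cA$ with the fiber factor $M$. More precisely, there are quasi-isomorphisms of algebras
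\[
\cA(X)\supset\cA^N(X)\longleftarrow\cQ(X)\longrightarrow C^*(X\times_BE),
\]
natural in the simplicial set $X$ over $B$. In particular, $C^*(B;M)$ with the differential \eqref{diff} is a strictly associative algebra quasi-isomorphic to $C^*(E)$.
\end{theorem}

The proof uses two lifting lemmas.

\begin{lemma}\label{help}
Let $Q$ and $M$ be cofibrant algebras, $r:A\to A'$ a surjection and $\psi:M\to A'$ a map of algebras. Let $q:Q\to P(\psi)\times_{A'}A$ be a map whose component $q_0:Q\to M$ is a quasi-isomorphism. Then there is a map $\phi:M\to A$ such that $r\phi=\psi$ and $q$ lifts to a map $Q\to P(\phi)$.
\end{lemma}

\begin{proof}
The functor $A\mapsto A^I$ has a left adjoint $\Cyl$, the cylinder of Baues and Lemaire \cite{BL}. For a surjection $A\to A'$, the map $A^I\to A'^I\times_{A'}A$ is a surjective quasi-isomorphism. If $A\to A'$ is a surjective quasi-isomorphism, then so is $A^I\to A'^I\times_{A'\times A'}(A\times A)$. By adjunction, both ends $Q\to\Cyl Q$ are trivial cofibrations and $Q\sqcup Q\to\Cyl Q$ is a cofibration.

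Let $Z$ be the pushout of $q_0$ and the end $0$, and let $j:Q\to Z$ be the end $1$. Then $j$ is the composite of the cofibrations $Q\to M\sqcup Q\to Z$. It is homotopic to the composite of $q_0$ with the trivial cofibration $M\to Z$, and so it is a quasi-isomorphism.

A map $Z\to A$ is the same as a map $\phi:M\to A$ together with a map $Q\to P(\phi)$ whose first component is $q_0$. Hence $\psi$ and $q$ define a commutative square with the sides $j$ and $r$, and a lift in this square is what is required.
\end{proof}

Contravariant functors from the category of simplices of $B$ to algebras carry the Reedy model structure \cite[Chapter 15]{Hir}. For such a functor $\cQ$, the matching object at $\sigma$ is the limit $\cQ_{\partial\sigma}$ over the proper faces of $\sigma$. The latching object $L_\sigma\cQ$ is the colimit over the simplices of which $\sigma$ is a proper degeneracy.

\begin{lemma}\label{latch}
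Suppose that $\cQ$ is Reedy cofibrant and that all its structure maps are quasi-isomorphisms. Then $L_\sigma\cQ\to\cQ_\sigma$ is a trivial cofibration for every degenerate $\sigma$.
\end{lemma}

\begin{proof}
Let $\rho$ be the nondegenerate simplex of which $\sigma$ is a degeneracy. By the Eilenberg--Zilber lemma, $\rho$ is the least element of the poset indexing $L_\sigma\cQ$. Adding the other elements $\sigma'$ in order of dimension, we obtain $L_\sigma\cQ$ from $\cQ_\rho$ by pushouts along the maps $L_{\sigma'}\cQ\to\cQ_{\sigma'}$. These are trivial cofibrations by induction on dimension. So $\cQ_\rho\to L_\sigma\cQ$ is a quasi-isomorphism, and hence so is the cofibration $L_\sigma\cQ\to\cQ_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
For a simplex $\sigma:\Delta^p\to B$ put $\cC_\sigma=C^*(\Delta^p\times_BE)$. The functor $\cC$ is Reedy fibrant and its structure maps are quasi-isomorphisms. Choose a Reedy trivial fibration $\cQ\to\cC$ with $\cQ$ Reedy cofibrant. Every $\cQ_\sigma$ is then cofibrant. By induction on dimension we construct a normalized twisting family together with maps $q_\sigma:\cQ_\sigma\to\cA_\sigma$ compatible with all simplicial operators.

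For a vertex $v$, the cofibrant algebra $\cQ_v$ is weakly equivalent to $M$. So there is a quasi-isomorphism $q_v:\cQ_v\to M$.

Let $\dim\sigma=p\ge1$. The maps already constructed give a map $\cQ_\sigma\to\cA_{\partial\sigma}$, where $\cA_{\partial\sigma}$ has the underlying module spanned by the $e_\alpha\otimes m$ with $\alpha$ a proper face.

If $\sigma$ is degenerate, define $\phi_\sigma$ by Lemma \ref{family}(ii). The maps already constructed also give a map $L_\sigma\cQ\to\cA_\sigma$. Since $\cA_\sigma\to\cA_{\partial\sigma}$ is onto, Lemma \ref{latch} provides a map $q_\sigma$ compatible with both.

If $\sigma$ is nondegenerate, only the faces impose conditions. Put $A=\cA_{\partial_0\sigma}$, and let $r:A\to A'$ be the restriction to the boundary of $\partial_0\sigma$; for $p=1$ this means $A'=0$. The maps $\phi_{\partial_i\sigma}$ with $i\ge1$ fit together to a map $\psi:M\to A'$, and
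\[
\cA_{\partial\sigma}=P(\psi)\times_{A'}A.
\]
The component $\cQ_\sigma\to M$ is the restriction to the first vertex $v$ followed by $q_v$, so it is a quasi-isomorphism. Lemma \ref{help} gives $\phi_\sigma$ and $q_\sigma:\cQ_\sigma\to P(\phi_\sigma)$. The equality $r\phi_\sigma=\psi$ is condition \eqref{face}. This completes the induction.

Restriction to the first vertex shows that every $q_\sigma$ is a quasi-isomorphism. Hence the restrictions in $\cA$ are quasi-isomorphisms, and $\cA$ is a normalized twisted product. Let $\cQ(X)$ be the limit of $\cQ$ over the category of simplices of $X$. This is a theory, because $\cQ$ is Reedy fibrant. The corresponding limits of $\cA$ and $\cC$ are $\cA^N(X)$ and $C^*(X\times_BE)$. It remains to apply Lemma \ref{theory}(ii).
\end{proof}

The functor $\sigma\mapsto C[\dim\sigma]$ is weakly equivalent to the initial functor $\sigma\mapsto R$. Therefore the inclusion $C^*(B)\subset\cA(B)$ corresponds, in the homotopy category, to the map induced by $E\to B$. The model also has a homology version. We write $(\ )^\vee$ for the graded dual.

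\begin{corollary}
In Theorem \ref{model} let $R=\Z$, let $M$ be nonnegatively graded and free of finite type, and let the fibers have finitely generated homology groups. Then the twisted tensor product of the normalized chains of $B$ with $M^\vee$, whose dual is $\cA^N(B)$, is chain homotopy equivalent to $C_*(E)$. Hence it gives the homology and cohomology of $E$ with any coefficient group.
\end{corollary}

\begin{proof}
Each of $\cA_\sigma$, $\cQ_\sigma$, $\cC_\sigma$ is homotopy equivalent to a complex of free abelian groups, so the quasi-isomorphisms between them are homotopy equivalences. We obtain natural quasi-isomorphisms
\[
\cA_\sigma^\vee\longrightarrow\cQ_\sigma^\vee\longleftarrow\cC_\sigma^\vee\longleftarrow C_*(\Delta^p\times_BE).
\]
The two outer functors are Reedy cofibrant, so their colimits over the category of simplices are homotopy colimits \cite[Section 15.10]{Hir}. These colimits are the two complexes in question, and both are free.
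\end{proof}

\section{The Minimal Free Model of the Fiber}

In this section $R$ is a principal ideal domain, and $F$ is a simply connected space of \emph{finite type}, i.e., all $H_j(F;R)$ are finitely generated. Let $\mu_j$ be the least number of generators of the reduced homology $\widetilde H_j(\Omega F;R)$, and $\theta_j$ that of its torsion submodule.

A complex $V$ of finitely generated free modules is \emph{minimal} if the image of each differential lies in $\mathfrak pV$ for some maximal ideal $\mathfrak p$, which may depend on the degree. Over a field this means that the differential is zero.

Minimal free models are due to Halperin and Lemaire \cite{HL}; see \cite{Ha2} for rings. They come with a map \emph{to} the cochain algebra. We need a map in the opposite direction, as in (ii) below.

\begin{proposition}\label{minimal}
There is a cofibrant algebra $T=(T(V),d)$ with the following properties.

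{\rm(i)} $V$ is concentrated in degrees $\ge2$, and it is a minimal complex under the linear part $d_V$ of $d$. Moreover,
\begin{equation}\label{ranks}
\sum_j\operatorname{rank}T^j\cdot t^j=\Big(1-\sum_{j\ge1}(\mu_j+\theta_{j-1})\,t^{j+1}\Big)^{-1}.
\end{equation}

{\rm(ii)} For every Kan complex $K$ of the homotopy type of $F$ there is a quasi-isomorphism of algebras $C^*(K)\to T$.
\end{proposition}

Choose a simplicial group $G$ with $G_0=1$ and $\overline WG\simeq F$. The next lemma adapts the map of Eilenberg and Mac Lane \cite{EM} to unnormalized chains. Here $\overline B$ is the reduced bar construction.

\begin{lemma}\label{bar}
There is a connected chain subalgebra $\Lambda\subset C_*(G)$, whose inclusion is a quasi-isomorphism, and a quasi-isomorphism of coalgebras $\overline B\Lambda\to C_*(\overline WG)$.
\end{lemma}

\begin{proof}
The shuffle map is a map of coalgebras also on unnormalized chains, since cutting a lattice path at one of its points gives two lattice paths. Let $c:C_*(G)\to C_*(\mathrm{pt})$ be the projection, and put
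\[
\Lambda=\{a:(1\otimes c)\Delta a=a\otimes1\}.
\]
This is a differential subalgebra, because $(1\otimes c)\Delta$ is a map of differential algebras. Explicitly, $\Lambda_0=R$ and $\Lambda_j=\ker\partial_j$ for $j>0$. The last face identifies $C_*(G)/\Lambda$, up to a shift, with $C_*(G)$ equipped with the differential in which the last face is omitted. This complex is contracted by the last degeneracy, taken with a sign. So $\Lambda\subset C_*(G)$ is a quasi-isomorphism.

Let $\pr:WG\to\overline WG$ be the universal bundle, with its left $G$-action, its only vertex $e$, and its extra degeneracy $S(y)=(1,y)$ \cite[\S21]{Ma}. On chains, $dS+Sd=1$ in positive degrees, and
\begin{equation}\label{cone}
\Delta Sy=e\otimes Sy+(S\otimes1)\Delta y.
\end{equation}
The action is a map of coalgebras, and $\pr(ay)$ is the shuffle product of $c(a)$ and $\pr y$. Hence
\begin{equation}\label{equiv}
(1\otimes\pr)\Delta(ay)=a\cdot(1\otimes\pr)\Delta y\quad(a\in\Lambda),\qquad \pr(ay)=0\quad(a\in\Lambda_{>0}).
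\end{equation}

In the acyclic bar construction $\Lambda\otimes\overline B\Lambda$ put $s(a\otimes w)=1\otimes[a|w]$ for $a\in\Lambda_{>0}$. The differential is determined by $dsy=y-sdy$ on the subcomplex $\Lambda_{>0}\otimes\overline B\Lambda$. Define a $\Lambda$-linear map $f:\Lambda\otimes\overline B\Lambda\to C_*(WG)$ recursively by $f(1\otimes[\,])=e$ and $fs=Sf$ on this subcomplex. By induction on degree, $f$ is a chain map:
\[
dfsy=fy-Sdfy=fy-fsdy=fdsy.
\]
By \eqref{equiv}, $\bar f(w)=\pr f(1\otimes w)$ is a chain map. Induction on the length of $w$, using \eqref{cone} and \eqref{equiv} alternately, gives
\[
(1\otimes\pr)\Delta f(a\otimes w)=\sum f(a\otimes w')\otimes\bar f(w''),
\]
where $\sum w'\otimes w''$ is the coproduct of $w$. Taking $a=1$ and applying $\pr\otimes1$, we see that $\bar f$ is a map of coalgebras.

Finally, let $N$ denote normalized chains. By Moore's theorem \cite{Mo}, $\pr$ induces an isomorphism $\operatorname{Tor}^{NG}(R,NWG)\to H_*(\overline WG)$. The map $\Lambda\to NG$ is a quasi-isomorphism, and $f$ gives a semifree resolution of $NWG$ over $\Lambda$. Hence $\bar f$ is a quasi-isomorphism.
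\end{proof}

\begin{proof}[Proof of Proposition \ref{minimal}]
The complex $\Lambda_{>0}$ is free and has the finitely generated homology groups $\widetilde H_j(\Omega F;R)$. By the Smith normal form it is the direct sum of a contractible complex and a minimal complex $L$ with $\operatorname{rank}L_j=\mu_j+\theta_{j-1}$.

The coalgebra perturbation lemma \cite{HK} now gives a coalgebra differential on the tensor coalgebra $T^c(sL)$, whose linear part is the differential of $sL$, and a quasi-isomorphism of coalgebras $T^c(sL)\to\overline B\Lambda$. Let $T$ be the dual of $T^c(sL)$, so that $V=(sL)^\vee$. Then (i) holds. Since $K$ is a Kan complex, there is a weak equivalence $\overline WG\to K$. The dual of the composite
\[
T^c(sL)\to\overline B\Lambda\to C_*(\overline WG)\to C_*(K)
\]
gives (ii).

It remains to check that $T$ is cofibrant. Let $U^j\subset V^j$ be the saturation of $d_VV^{j-1}$, which is a direct summand, and put $V_{(j)}=V^{\le j}\oplus U^{j+1}$. For degree reasons, $dv-d_Vv\in T(V^{\le j-1})$ for $v\in V^j$.

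If $u\in U^{j+1}$, then $\lambda u=d_Vv$ for some $v\in V^j$ and some nonzero $\lambda\in R$. So $\lambda\,du=-d(dv-d_Vv)$ lies in $T(V_{(j-1)})$. This is a direct summand of $T$, so it contains $du$. We may therefore pass from $V_{(j-1)}$ to $V_{(j)}$ by adjoining first a basis of $U^{j+1}$ and then a basis of a complement of $U^j$ in $V^j$. In this order the differential of each generator involves only the preceding ones.
\end{proof}

\begin{lemma}\label{inject}
Let $r:M\to T$ be a quasi-isomorphism of algebras. Then there is an injective quasi-isomorphism $i:T\to M$. If $R$ is a field, it can be chosen so that $ri=1$.
\end{lemma}

\begin{proof}
Since $T$ is cofibrant, there is a quasi-isomorphism $i$ such that $g=ri$ is homotopic to the identity. By \eqref{path}, the homotopy is a map $h$ of degree $-1$ with
\[
g=1+dh+hd,\qquad h(ab)=h(a)g(b)+(-1)^{|a|}a\,h(b).
\]
As $T^1=0$, the map $h$ preserves $T^{>0}$ and its square. So the linear part of $g$ has the form $g_V=1+d_Vh_V+h_Vd_V$.

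Over a field $g_V=1$. Then $g$ is an automorphism, and we replace $i$ by $ig^{-1}$.

In general, consider the $g_V$-invariant filtration $U^j\subset\ker d_V\subset V^j$. By minimality $d_VV^{j-1}\subset\mathfrak pU^j$ for some maximal ideal $\mathfrak p$. So $g_V$ is the identity on $U^j/\mathfrak pU^j$, and hence it is injective on $U^j$. It is the identity on $\ker d_V/U^j$. It is injective on $V^j/\ker d_V$, which $d_V$ embeds in $U^{j+1}$. Thus $g_V$ is injective, and so are its tensor powers. The filtration by word length shows that $g$, and hence $i$, is injective.
\end{proof}

\section{Lower Bound for the Fiber Factor}

\begin{definition}
An algebra $M$ is \emph{admissible} for $F$ if every Kan fibration over a connected pointed base, with fiber of the homotopy type of $F$, has a pointed model with the fiber factor $M$.
\end{definition}

\begin{theorem}\label{least}
Let $R$ be a principal ideal domain and $F$ a simply connected space of finite type which is homotopy equivalent to a loop space. Let $T$ be the algebra of Proposition \ref{minimal}. Then:

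{\rm(i)} $T$ is admissible for $F$, and the models can be taken normalized.

{\rm(ii)} Every admissible algebra $M$ receives an injective quasi-isomorphism from $T$. Hence the least possible ranks of $M$ are given, in all degrees at once, by \eqref{ranks}.

{\rm(iii)} If $R$ is a field, the following conditions on an algebra $M$ are equivalent:
\begin{itemize}
\item[(1)] $M$ is admissible for $F$;
\item[(2)] there is a quasi-isomorphism from $M$ to the singular cochain algebra of $F$;
\item[(3)] there are quasi-isomorphisms $T\to M\to T$ whose composite is the identity.
\end{itemize}
\end{theorem}

The lower bound comes from the path fibration alone, and only the cohomology groups of its model are used. The following proposition holds over any ring $R$.

\begin{proposition}\label{loop}
Let $Y$ be a simply connected pointed Kan complex, and let $\cA$ be a pointed twisted product of $Y$ and $M$ such that $\cA(Y)$ has the cohomology of a point. Then there is a quasi-isomorphism of algebras $M\to C^*(K)$, where $K$ is a Kan complex of the homotopy type of $\Omega Y$.
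\end{proposition}

\begin{proof}
Consider the two path fibrations over $Y$:
\begin{align*}
E'_p&=\{\sigma\in Y_{p+1}:\text{the first vertex of $\sigma$ is }*\},& \partial_0&:E'\to Y,\\
E''_p&=\{\sigma\in Y_{p+1}:\text{the last vertex of $\sigma$ is }*\},& \partial_{p+1}&:E''\to Y.
\end{align*}
The $i$-th face operator is $\partial_{i+1}$ in $E'$ and $\partial_i$ in $E''$. Both are Kan fibrations with contractible total spaces. Let $K$ be the fiber of $E'$ over $*$.

By \eqref{face}, the maps $\phi_\sigma$ of Lemma \ref{recover}, for $\sigma\in E'$, form a map of algebras $\Phi:M\to\cA(E')$. Its composite with the evaluation at a vertex of $E'$ is $\phi_\sigma$ for an edge $\sigma$. As $E'$ is contractible, $\Phi$ is a quasi-isomorphism. Every $p$-simplex of $K$ lies over $*_p$. Since $\cA$ is pointed, the composite
\[
\rho:M\xrightarrow{\ \Phi\ }\cA(E')\longrightarrow\cA(K)\xrightarrow{1\otimes\eps}C^*(K)
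\]
is a map of algebras. We shall show that it is a quasi-isomorphism.

For $X$ over $Y$ define $\Psi:\cA(X)\to C^*(X\times_YE'')$ on a $p$-simplex $(x,\sigma)$ by
\begin{equation}\label{Psi}
(\Psi f)(x,\sigma)=\sum_{i=0}^p(-1)^{p-i}\,\eps\,\tau(\sigma[i,p+1])\,f(x[0,i]).
\end{equation}
To see that this is a chain map, extend $f_x\in\cA_{\partial_{p+1}\sigma}$ by zero to an element $\tilde f\in\cA_\sigma$, and put $\kappa f=D\tilde f-\widetilde{Df}$. Then $D\kappa f=-\kappa Df$, and \eqref{diff} gives
\[
(\Psi f)(x,\sigma)=(-1)^{p+1}\eps(\kappa f)(\sigma).
\]
The element $\kappa f$ vanishes on the last vertex of $\sigma$ and on all faces which do not contain that vertex. So the terms with $\tau$ in $D\kappa f$ vanish, and
\[
(\Psi Df)(x,\sigma)=(-1)^p\eps(D\kappa f)(\sigma)=(-1)^p\sum_{i=0}^p(-1)^i\eps(\kappa f)(\partial_i\sigma)=(d\Psi f)(x,\sigma).
\]
Thus $\Psi$ is a map of theories. It preserves units, since $D1=0$ gives $\tau(\sigma)1=1$ for edges. For $X=Y$ the cohomology of both sides is $R$, generated by the unit. By Lemma \ref{theory}(iii), $\Psi$ is a quasi-isomorphism for all $X$, and in particular for $X=E'$.

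The map $k:K\to E'\times_YE''$, $k(x)=(x,*_{p+1})$, is the inclusion of a fiber of a Kan fibration over the contractible complex $E''$. Hence it is a weak equivalence. Since $1\otimes\eps$ is a chain map over the base point, $\eps\tau(*_1)=\eps$ and $\eps\tau(*_j)=0$ for $j\ge2$. So \eqref{Psi} gives $(\Psi f)(k(x))=\eps f(x)$. Therefore $\rho=k^*\Psi\Phi$, which is a composite of quasi-isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
The algebra $T$ is cofibrant, augmented and quasi-isomorphic to $C^*(F)$. So (i) follows from Theorem \ref{model}.

Let $M$ be admissible. Choose a simply connected Kan complex $Y$ with $\Omega Y\simeq F$, and apply Proposition \ref{loop} to a pointed model of the path fibration over $Y$. We obtain a quasi-isomorphism $M\to C^*(K)$. Proposition \ref{minimal}(ii) and Lemma \ref{inject} now give (ii). Since the singular complex of $F$ maps to $K$ by a weak equivalence, we also obtain (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) again follows from Proposition \ref{minimal}(ii) and Lemma \ref{inject}.

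Assume (3), and denote the two maps by $i$ and $r$. For a given fibration let $\phi_\sigma$ be the twisting family of the model $\cA$ with the fiber factor $T$ constructed in Theorem \ref{model}. Put
\[
\phi'_\sigma=(1\otimes i)\phi_\sigma r.
\]
Then $\phi'_\sigma i=(1\otimes i)\phi_\sigma$ and $(1\otimes r)\phi'_\sigma=\phi_\sigma r$. By induction on dimension, $\phi'$ is a twisting family, and $1\otimes i$ and $1\otimes r$ are maps of algebras between $P(\phi_\sigma)$ and $P(\phi'_\sigma)$. By Lemma \ref{family}(i), $\phi'$ defines a twisted product with the fiber factor $M$. It is pointed by the composite of $r$ with the augmentation of $T$. It is a model by Lemma \ref{theory}(ii) applied to $1\otimes i$. This proves (1).
\end{proof}

\begin{corollary}\label{hirsch}
Let $R$ be a field and $F$ as in Theorem \ref{least}. An admissible algebra with zero differential exists if and only if the ring $H^*(F;R)$ is $R$ or a polynomial ring $R[x]$.
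\end{corollary}

\begin{proof}
If $M$ is admissible and has zero differential, then its subalgebra $T$ also has zero differential. So $H^*(F)\cong T$ is a tensor algebra. Being graded commutative, it has at most one generator. Conversely, $R$ and $R[x]$ are cofibrant, and each maps by a quasi-isomorphism to any algebra of which it is the cohomology ring. Theorem \ref{model} then applies.
\end{proof}

\section{The Fiber $K(\pi,n)$ and the Action of the Group $H^n(B,\pi)$}

Let $\pi$ be a finitely generated abelian group and $Y$ the standard complex $K(\pi,n+1)$. The maps $z:B\to Y$ are the normalized cocycles in $Z^{n+1}(B,\pi)$. Let $E_z\to B$ be induced by $z$ from the path fibration.

To give twisted products $\cA_z$ for all pairs $(B,z)$, compatibly with pullbacks, is the same as to give one twisted product $\cA$ over $Y$. We call it a \emph{natural model} if it is a model of the path fibration. Each $\cA_z$ is then a model of $E_z$. A natural model is pointed if $M$ is augmented and $\cA_0$ is untwisted, as is the case in \cite{Be}.

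For $n\ge2$ let $T(\pi,n)$ be the algebra of Proposition \ref{minimal} for $F=K(\pi,n)$. Its ranks are given by \eqref{ranks} in terms of the homology of $K(\pi,n-1)$.

For $n=1$ let $R$ be a field and $I\subset R[\pi]$ the augmentation ideal. Let $T(\pi,1)$ be the tensor algebra on $V=\bigcup_j(I/I^j)^\vee$, placed in degree $1$, with the differential dual to minus the multiplication of $I$. If $\pi$ is infinite, then $V$ has countably infinite dimension. If $\pi$ is finite, then $\dim V=|\pi_\ell|-1$, where $\pi_\ell$ is the Sylow subgroup for the characteristic $\ell$ of $R$, and $\pi_0$ is trivial.

\begin{theorem}\label{Kpin}
Let $R$ be a principal ideal domain if $n\ge2$, and a field if $n=1$. There is a normalized natural model with the fiber factor $T(\pi,n)$. The fiber factor of any pointed natural model receives an injective quasi-isomorphism from $T(\pi,n)$.
\end{theorem}

\begin{proof}
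For $n\ge2$ this is contained in Theorem \ref{least} and its proof. Let $n=1$ and $T=T(\pi,1)$. The algebra $T$ is cofibrant, as one sees by ordering the generators by $j$.

Regard $v\in V$ as the function $a\mapsto v(a-1)$ on $\pi$. This embeds $T$ in $C^*(K(\pi,1))$. On cohomology the embedding is the comparison map from $\operatorname{Ext}(R,R)$ in the category of $I$-power torsion modules to $\operatorname{Ext}_{R[\pi]}(R,R)$. The ring $R[\pi]$ is commutative and noetherian, so injective hulls of $I$-power torsion modules are again $I$-power torsion. Hence the comparison map is bijective, and Theorem \ref{model} gives the first assertion.

Let $M$ be the fiber factor of a pointed natural model. Proposition \ref{loop} gives a quasi-isomorphism $\rho:M\to C^*(K(\pi,1))$. Since $T$ is cofibrant, there is a quasi-isomorphism $i:T\to M$. It suffices to show that $g=\rho i$ is injective.

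The restriction of $g$ to $V$ is a function $\gamma$ from $\pi$ to $V^\vee=\hat I$, the $I$-adic completion of $I$. As $g$ is a map of differential algebras,
\[
1+\gamma(ab)=(1+\gamma(a))(1+\gamma(b)).
\]
So the span of $\gamma(\pi)$ is closed under multiplication. As $g$ is injective on $H^1(T)=(I/I^2)^\vee$, this span maps onto $I/I^2$. It is therefore dense in $\hat I$, and so $g$ is injective on $V$. Tensor products of linearly independent functions on $\pi$ are linearly independent functions on the powers of $\pi$. Hence $g$ is injective.
\end{proof}

The proof of Corollary \ref{hirsch} now applies to $n=1$ as well. For instance, circle bundles have no pointed natural model with the fiber factor $H^*(S^1)$, even over the rationals.

For $R=\Z$, formula \eqref{ranks} gives the following series of least ranks:
\[
K(\Z,2):\ \frac1{1-t^2},\qquad
K(\Z,3):\ \frac{1-t^2}{1-t^2-t^3},\qquad
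K(\Z/m,2):\ \frac{1-t}{1-t-t^2}.
\]
Here $m\ge2$, and in the last case the rank in degree $j\ge1$ is the $(j-1)$-st Fibonacci number. For comparison, the complex $L(\Z/m,2)$ of \cite{Be} has $m^{(j-2)2^{j-1}+1}$ cubes of dimension $j$, and the standard simplicial complex $K(\Z/m,2)$ has $m^{j(j-1)/2}$ simplices of dimension $j$.

Finally, we obtain the counterpart of \cite[Theorems 5.1(ii) and 7.1]{Be} for these models, with the multiplication included.

\begin{theorem}
Let $\cA$ be a natural model. A normalized cochain $c\in C^n(B,\pi)$ with $\delta c=z'-z$ determines an isomorphism of algebras $H(\cA_z(B))\cong H(\cA_{z'}(B))$. It depends only on $c$ modulo coboundaries, and sums of cochains give composites. It corresponds to the isomorphism $H^*(E_z)\cong H^*(E_{z'})$ given by fiber transport. In particular, $H^n(B,\pi)$ acts on $H(\cA_z(B))$ by automorphisms of algebras.
\end{theorem}

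\begin{proof}
The fundamental groupoid of the mapping complex $Y^B$ has the cocycles $z$ as objects and the cochains $c$ modulo coboundaries as morphisms. By Lemma \ref{theory}(i), the functor $X\mapsto\cA(B\times X)$ on simplicial sets over $Y^B$ takes weak equivalences to quasi-isomorphisms. Its cohomology on simplices is therefore a local system of algebras on $Y^B$, with the value $H(\cA_z(B))$ at $z$. The natural quasi-isomorphisms in the definition of a model identify it with the local system formed by the algebras $H^*(E_z)$.
\end{proof}

\end{document}
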